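# The Gaetz–Pierson conjectures on pattern character polynomials, for all partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaetz and Pierson conjectured that the polynomials $a_k^\lambda$, which expand the mean number of increasing subsequences of length $k$ into irreducible characters, are real-rooted with all roots less than $k$. They proved this for $|\lambda|\le2$, and Iskander disproved real-rootedness in general. We prove the root bound for every $\lambda$: each $a_k^\lambda$ is an explicit nonnegative combination of real-rooted polynomials whose roots are at most $k-1$. We also show that $a_k^\lambda$ can have arbitrarily large degree and no real root. We prove character positivity for all mixed moments of increasing subsequence counts, and determine which characters occur. Finally, we prove the Gaetz–Pierson conjecture on the root $-1$ for arbitrary patterns, and classify the shapes for which it holds.

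## 1. Introduction

For $\sigma\in\mathfrak S_k$ and $\pi\in\mathfrak S_n$, let $N_\sigma(\pi)$ be the number of occurrences of the pattern $\sigma$ in $\pi$. Write $\mathbb E$ for the average over $\mathfrak S_n$. For $\Lambda\vdash n$ and $\sigma_i\in\mathfrak S_{k_i}$, put
$$A^\Lambda_{\sigma_1,\dots,\sigma_d}=\mathbb E\big[\chi^\Lambda N_{\sigma_1}\cdots N_{\sigma_d}\big].$$
This is the coefficient of $\chi^\Lambda$ in the class function obtained by averaging $N_{\sigma_1}\cdots N_{\sigma_d}$ over conjugacy classes.

For $n\ge|\lambda|+\lambda_1$, let $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. By [GR] and [GP, Theorem 1.3], there is a polynomial $a^\lambda_{\sigma_1,\dots,\sigma_d}$ of degree at most $\sum k_i-|\lambda|$ such that
$$A^{\lambda[n]}_{\sigma_1,\dots,\sigma_d}=a^\lambda_{\sigma_1,\dots,\sigma_d}(n)\qquad\text{for } n\ge \textstyle\sum k_i+|\lambda|.$$
A subscript $k$ on $N$, $A$ or $a$ stands for the pattern $12\cdots k$. Gaetz and Pierson [GP, Conjectures 1.4 and 4.1] conjectured the following.

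- **(P)** $A_k^\Lambda\ge0$ for all $k$ and $\Lambda$.
- **(R)** $a_k^\lambda$ is real-rooted.
- **(B)** The real roots of $a_k^\lambda$ are less than $k$, if it is not the zero polynomial.
- **(Z)** If $\lambda$ has a single row, then $a_\sigma^\lambda(-1)=0$ for every pattern $\sigma$.

### Previous results

The main theorem of [GP] proves (P), (R) and (B) for $|\lambda|\le2$. That paper also proves (Z) for increasing patterns when $\lambda=(1)$ or $(2)$, and checks it for patterns of size at most 4. Iskander [I] showed that for each $\lambda$ the polynomial $a_k^\lambda(n)$ has a closed form in $n$ and $k$. He used this to find counterexamples to (R) and to prove special cases of (P).

A separate literature studies the elements $\sum_\pi N_k(\pi)\pi$ as *symmetrized shuffling operators*. Reiner, Saliola and Welker [RSW] showed that they commute and are positive semidefinite. Their spectra were found by Dieker and Saliola [DS] for $k=n-1$, and by Lafrenière [L] in general. Brauner, Commins, Grinberg and Saliola [BCGS] gave a closed form for the eigenvalues.

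Since $n!A_k^\Lambda$ is a trace of such an operator, (P) already follows from [RSW]. This connection seems to have been overlooked, but we do not count (P) as new. It concerns integer $n$ only, and does not give (B) or (Z).

### New results

Write $x^{\underline j}$ and $x^{\overline j}$ for the falling and rising factorials. The content $c(b)$ of a box is its column index minus its row index. For a partition $\mu$, put $\bar\mu=(\mu_2,\mu_3,\dots)$.

Let $\delta(\mu)$ count the standard tableaux of shape $\mu$ for which the largest $i$ such that $1,\dots,i$ all lie in the first column is even. These are the *desarrangement tableaux*, and $\delta(\emptyset)=1$.

Call a partition **exceptional** if it is a nonempty single row or a single column of odd length. Then $\delta(\mu)=0$ if and only if $\mu$ is exceptional. This is clear for rows and columns, and any other shape has a tableau with $2$ in the first column and $3$ in the first row.

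Fix $k\ge1$ and $\lambda\vdash\ell$ with $\ell\le k$. (For $\ell>k$ we have $a_k^\lambda=0$.) Let $\mathcal H$ be the set of partitions $\mu\supseteq\lambda$ such that $|\mu|\le k$ and $\mu/\lambda$ is a horizontal strip. For $\mu\in\mathcal H$ with $|\mu|=m$, define
$$P_\mu(t)=\sum_{j=m}^k\frac{(-1)^{k-j}\,(t+1)^{\overline{j-\ell}}}{(k-j)!\,(j-m)!\,(j+\mu_1)!}\prod_{b\in\lambda/\bar\mu}\big(j+c(b)\big).\tag{1}$$

**Theorem 1 (the root bound).**

(a) We have $a_k^\lambda=\sum_{\mu\in\mathcal H}\delta(\mu)P_\mu$.

(b) Each $P_\mu$ has degree $k-\ell$, positive leading coefficient, and only real roots. These are $-1,\dots,-(m-\ell)$ together with $k-m$ simple roots in $[0,k-1]$.

(c) If $\ell=k$ and $\lambda$ is exceptional, then $a_k^\lambda=0$. Otherwise $a_k^\lambda$ has degree exactly $k-\ell$, the polynomial $a_k^\lambda(k-1+z)$ has nonnegative coefficients, and all real roots of $a_k^\lambda$ lie in $[\ell-k,\,k-1]$. In particular, (B) holds for every $\lambda$.

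(d) Let $0<\ell<k$ and $n\ge\max(k,\ell+\lambda_1)$. Then $0<A_k^{\lambda[n]}\le a_k^\lambda(n)$. If $\lambda$ has at least two rows, equality holds exactly when $n\ge k+\lambda_1$. If $\lambda$ has one row, it holds exactly when $n\ge k+\lambda_1-1$.

Part (a) comes from rewriting the known shuffling spectrum, and the main new ingredient is (b). Both ends of the interval in (c) are attained: the upper one by $\lambda=\emptyset$, and the lower one by $\lambda=(k-1)$ for $k\ge2$.

Although each summand in (a) is real-rooted, the sum can be as far from real-rooted as possible.

**Theorem 2.** Fix $r\ge4$. For all sufficiently large even $\ell$, the polynomial $a^{(1^\ell)}_{\ell+r}$ of degree $r$ has no real root if $r$ is even, and exactly one if $r$ is odd.

The next theorem proves (Z), and extends it to all mixed moments and to the largest possible set of shapes.

**Theorem 3 (the root $-1$).** If $\lambda$ is exceptional, then $a^\lambda_{\sigma_1,\dots,\sigma_d}(-1)=0$ for all patterns $\sigma_1,\dots,\sigma_d$. If $\lambda$ is not exceptional, then $a_k^\lambda(-1)\ne0$ for every $k\ge|\lambda|$.

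Finally we treat higher moments. Fix $1\le k_1,\dots,k_d\le n$. Call a set partition $Y$ of $[n]$ *covered* if there are pairwise disjoint, possibly empty, sets $D_B\subseteq[d]$ for $B\in Y$ such that
$$|B|\le1+\sum_{i\in D_B}(k_i-1)\qquad\text{for all }B\in Y.$$
Call a set partition *admissible* if it refines a covered one. This depends only on the partition $\rho\vdash n$ formed by its block sizes, and we then call $\rho$ admissible too. Let $\mathrm{Lie}_\rho$ be the higher Lie module, whose definition is recalled in §6.

**Theorem 4 (all moments).** Let $\Lambda\vdash n$.

(a) For all $\sigma_i\in\mathfrak S_{k_i}$ we have $A^\Lambda_{k_1,\dots,k_d}\ge\big|A^\Lambda_{\sigma_1,\dots,\sigma_d}\big|$. In particular, $A^\Lambda_{k_1,\dots,k_d}\ge0$.

(b) We have $A^\Lambda_{k_1,\dots,k_d}>0$ if and only if $\chi^\Lambda$ occurs in $\mathrm{Lie}_\rho$ for some admissible $\rho$.

(c) We have $A^\Lambda_{k_1,\dots,k_d}>0$ for every $\Lambda\vdash n$ if and only if $\sum_i\lfloor k_i/2\rfloor\ge\lfloor n/2\rfloor$.

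We use standard facts on symmetric functions from [M]. We write $V^\Lambda$ for the irreducible real $\mathfrak S_n$-module with character $\chi^\Lambda$, and $f^\Lambda$ for its dimension.

All words have distinct letters, and $u\preceq w$ means that $u$ is a subsequence of $w$. For a finite set $S$, let $W(S)$ be the real vector space whose basis is the set of orderings of $S$. The group $\mathfrak S_S$ acts on it by relabelling, so $W=W([n])$ is the regular representation. Square brackets around a statement denote its indicator.

## 2. The trace formula

The following is a trace form of the spectral results of [DS, L, BCGS]. We include a short proof. Identity (2) below is a generating-function version of the main recursion of [BCGS] at $q=1$, and the filtration goes back to [RSW].

**Proposition 5.** For $\Lambda\vdash n$,
$$n!\sum_{k\ge0}A_k^\Lambda\,x^{\underline k}=\sum_{\mu}\delta(\mu)\,x^{\underline{|\mu|}}\prod_{b\in\Lambda/\mu}\big(x+1+c(b)\big),$$
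where $\mu$ runs over the partitions for which $\Lambda/\mu$ is a horizontal strip.

*Proof.* It suffices to take $x>n$ real. Define an operator on $W(S)$ by
$$T_Sw=\sum_{w'}\Big(\sum_{u\preceq w,\ u\preceq w'}x^{\underline{|u|}}\Big)w'.$$
It commutes with relabelling. The words $w$ and $w\pi$ have $N_k(\pi)$ common subsequences of length $k$. So $T_{[n]}$ is right multiplication by $\sum_{\pi,k}x^{\underline k}N_k(\pi)\pi$. Its trace on the $\Lambda$-isotypic component of $W$ is therefore $f^\Lambda$ times the left side of the proposition.

*Step 1: deleting letters.* For $S'\subseteq S$, let $\operatorname{res}_{S'}:W(S)\to W(S')$ delete the letters outside $S'$. Let $S=S'\sqcup\{a\}$ and $J=\sum_{b\in S'}(a\,b)$. We claim that
$$\operatorname{res}_{S'}T_S=T_{S'}\operatorname{res}_{S'}\,(x+1+J).\tag{2}$$

Fix orderings $w$ of $S$ and $v$ of $S'$. The coefficient of $v$ in $\operatorname{res}_{S'}T_Sw$ is the sum, over $\tilde u\preceq w$, of $x^{\underline{|\tilde u|}}$ times the number of ways to insert $a$ into $v$ so that the result contains $\tilde u$. If $a\notin\tilde u$, this number is $|S|\,[\tilde u\preceq v]$. If $\tilde u=u'au''$, it is
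$$[u'u''\preceq v]+\#\{b\in S':u'bu''\preceq v\}.$$
Reindex these three contributions by $u=\tilde u$, $u=u'u''$ and $u=u'bu''$ respectively. Since $x^{\underline{|u|+1}}=(x-|u|)x^{\underline{|u|}}$, the coefficient is
$$\sum_{u\preceq v}x^{\underline{|u|}}\Big((|S|+x-|u|)\,[u\preceq w]+\sum_{b\in u}[u\preceq(a\,b)w]\Big).$$
For each of the $|S|-1-|u|$ letters $b\in S'$ outside $u$, we have $[u\preceq(a\,b)w]=[u\preceq w]$. So the large parenthesis equals
$$(x+1)[u\preceq w]+\sum_{b\in S'}[u\preceq(a\,b)w].$$
This proves (2).

Now let $\Omega_S=\sum_{g\in\mathfrak S_S}(x+1)^{\operatorname{cyc}(g)}g$, where $\operatorname{cyc}$ counts cycles on $S$. By Jucys' classical formulas [J], this central element satisfies $\Omega_S=\Omega_{S'}(x+1+J)$, and it acts on $V^\mu$ by the scalar
$$C_\mu=\prod_{b\in\mu}(x+1+c(b))>0.$$
Put $U_S=\Omega_S^{-1}T_S$. Since $\Omega_{S'}$ commutes with $T_{S'}$ and $\operatorname{res}_{S'}$, identity (2) becomes $\operatorname{res}_{S'}U_S=U_{S'}\operatorname{res}_{S'}$. Iterating gives
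$$\operatorname{res}_SU_{[n]}=U_S\operatorname{res}_S\qquad\text{for all }S\subseteq[n].\tag{3}$$

*Step 2: a filtration.* Define
$$K(S)=\{f\in W(S):\operatorname{res}_{S'}f=0\text{ for all }S'\subsetneq S\},$$
$$F_m=\{f\in W:\operatorname{res}_Sf=0\text{ whenever }|S|<m\}.$$
Then $F_0=W$ and $F_{n+1}=0$. The restriction maps give an equivariant injection
$$F_m/F_{m+1}\longrightarrow\bigoplus_{|S|=m}K(S)\cong\operatorname{Ind}_{\mathfrak S_m\times\mathfrak S_{n-m}}^{\mathfrak S_n}\big(K([m])\otimes\mathbf 1\big).\tag{4}$$
It is also surjective. Indeed, take $f\in K(S)$ and any ordering $z$ of $[n]\setminus S$. The concatenation $fz$ restricts to $f$ on $S$, and to $0$ on every set not containing $S$.

Let $\kappa_m$ be the Frobenius characteristic of $K([m])$. By (4), $h_1^n=\sum_m\kappa_mh_{n-m}$ for all $n$. Inverting gives $\kappa_m=\sum_i(-1)^ie_ih_1^{m-i}$. The coefficient of $s_\mu$ in $e_ih_1^{m-i}$ counts the standard tableaux of shape $\mu$ with $1,\dots,i$ in the first column. Hence $V^\mu$ has multiplicity $\delta(\mu)$ in $K([m])$.

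*Step 3: the trace.* On $K(S)$, the words $u$ with $|u|<|S|$ contribute nothing to $T_S$. So $T_S$ acts there as $x^{\underline{|S|}}$.

By (3), $U_{[n]}$ preserves the filtration. It acts as $x^{\underline m}/C_\mu$ on the summand of (4) induced from the $\mu$-isotypic part of $K([m])$. By Pieri's rule, this summand contains $\delta(\mu)$ copies of $V^\Lambda$ if $\Lambda/\mu$ is a horizontal strip, and none otherwise. Thus $T_{[n]}=\Omega_{[n]}U_{[n]}$ has trace
$$f^\Lambda\sum_\mu\delta(\mu)\,x^{\underline{|\mu|}}\,C_\Lambda/C_\mu$$
on the $\Lambda$-isotypic component. ∎

## 3. Proof of Theorem 1

### Part (a)

The shape $\lambda[n]/\mu$ is a horizontal strip exactly when
$$n-\ell\ge\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots.$$
Equivalently, $\mu/\lambda$ is a horizontal strip and $\mu_1\le n-\ell$. In that case, separating off the first row gives, for integers $j\ge\ell$,
$$\frac1{n!}\prod_{b\in\lambda[n]/\mu}(j+1+c(b))=\frac{(n+1)^{\overline{j-\ell}}}{(j+\mu_1)!}\prod_{b\in\lambda/\bar\mu}(j+c(b)).$$

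The coefficient of $x^{\underline k}$ in a polynomial $p(x)$ is $\sum_{j=0}^k(-1)^{k-j}p(j)/(j!\,(k-j)!)$. Extracting this coefficient in Proposition 5 gives, for every $n\ge\ell+\lambda_1$,
$$A_k^{\lambda[n]}=\sum_{\mu\in\mathcal H,\ \mu_1\le n-\ell}\delta(\mu)P_\mu(n).\tag{5}$$
For large $n$ the condition on $\mu_1$ is automatic, which proves (a).

### Part (b)

For $\gamma>0$, define an operator on polynomials by
$$(\mathcal D_\gamma Q)(y)=y\,Q(y+1)-(y-\gamma)\,Q(y).$$
It is diagonal in the basis of rising factorials:
$$\mathcal D_\gamma\,y^{\overline i}=(i+\gamma)\,y^{\overline i}.\tag{6}$$
In particular, it preserves the degree and the sign of the leading coefficient.

**Lemma 6.** Let $Q$ be a real polynomial of degree $p$ with real roots $y_1<\dots<y_p$. Put $y_0=\gamma>0$, and suppose that $y_i-y_{i-1}\ge1$ for $1\le i\le p$. Then $\mathcal D_\gamma Q$ has exactly one root in each interval $[y_{i-1},\,y_i-1]$, for $1\le i\le p$.

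*Proof.* First suppose that all the differences exceed $1$. We have
$$(\mathcal D_\gamma Q)(y_{i-1})=y_{i-1}\,Q(y_{i-1}+1),\qquad(\mathcal D_\gamma Q)(y_i-1)=-(y_i-1-\gamma)\,Q(y_i-1).$$
The factors $y_{i-1}$ and $y_i-1-\gamma$ are positive. The points $y_{i-1}+1$ and $y_i-1$ both lie in $(y_{i-1},y_i)$, where $Q$ has constant nonzero sign. So the two displayed values have opposite signs. This gives a root in each of $p$ disjoint intervals, and these are all the roots.

In general, replace $y_i$ by $y_i+i\varepsilon$ and let $\varepsilon\downarrow0$. The leading coefficient stays fixed, so the roots vary continuously. The limiting intervals are still disjoint. ∎

Fix $\mu\in\mathcal H$ with $|\mu|=m$, and put
$$y=t+1+m-\ell,\qquad p=k-m,\qquad\beta=m+\mu_1+1,\qquad s=|\lambda/\bar\mu|=\ell-m+\mu_1.$$
The shape $\lambda/\bar\mu$ is a horizontal strip, so its boxes have distinct contents. These contents lie between $1-\ell$ and $\lambda_1-1\le\mu_1-1$. Hence the numbers $m+c(b)$, for $b\in\lambda/\bar\mu$, can be listed as integers
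$$\beta>\gamma_1>\dots>\gamma_s\ge1+m-\ell>0.$$

Substituting $j=m+i$ in (1) gives
$$P_\mu(t)=\frac{(t+1)^{\overline{m-\ell}}}{p!\,(m+\mu_1)!}\sum_{i=0}^p(-1)^{p-i}\binom pi\frac{y^{\overline i}}{\beta^{\overline i}}\prod_{h=1}^s(i+\gamma_h).$$
Without the last product, the sum equals $(y-\beta)^{\underline p}/\beta^{\overline p}$, by the Chu–Vandermonde identity. So (6) gives
$$P_\mu(t)=\frac{(t+1)^{\overline{m-\ell}}}{p!\,(k+\mu_1)!}\;\mathcal D_{\gamma_s}\cdots\mathcal D_{\gamma_1}\big[(y-\beta)^{\underline p}\big].\tag{7}$$
This proves the claims about the degree and the leading coefficient. It proves all of (b) if $p=0$.

Let $p\ge1$. The roots of $(y-\beta)^{\underline p}$ are $\beta,\dots,\beta+p-1$, so Lemma 6 applies with $\gamma=\gamma_1$. After an application of the lemma with $\gamma=\gamma_h$:

- consecutive roots still differ by at least $1$;
- the smallest root is at least $\gamma_h$, and hence at least $\gamma_{h+1}+1$ if $h<s$;
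- the largest root has decreased by at least $1$.

We may therefore apply the lemma $s$ times. The last factor in (7) then has $p$ simple real roots, all in the range
$$1+m-\ell\le y\le\beta+p-1-s=k+m-\ell.$$
This range is exactly $0\le t\le k-1$, which proves (b).

### Parts (c) and (d)

If $\ell=k$, then $\mathcal H=\{\lambda\}$, so $a_k^\lambda=0$ when $\lambda$ is exceptional.

In every other case, $\mathcal H$ contains a non-exceptional $\mu$ with $\mu_1=\lambda_1$. If $\lambda$ is not exceptional, take $\mu=\lambda$. If $\lambda$ is exceptional and $\ell<k$, append a row of length $1$ to $\lambda$. So the sum in (a) has a term with positive weight.

By (b), every $P_\mu(k-1+z)$ has degree $k-\ell$ and nonnegative coefficients. Moreover, every $P_\mu(t)$ is positive for $t>k-1$ and has sign $(-1)^{k-\ell}$ for $t<\ell-k$. This proves (c).

For (d), all the values $P_\mu(n)$ are positive, because $n\ge k$. The partition $\mu$ just constructed appears in (5). Hence $0<A_k^{\lambda[n]}\le a_k^\lambda(n)$, with equality exactly when $\mu_1\le n-\ell$ for every non-exceptional $\mu\in\mathcal H$.

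If $\lambda$ has at least two rows, the largest such $\mu_1$ is $\lambda_1+k-\ell$, attained by lengthening the first row of $\lambda$. If $\lambda$ has one row, it is $k-1$, attained by $(k-1,1)$. These give the stated thresholds. ∎

**Example.** For $\lambda=(1,1)$ and $k=3$, the non-exceptional members of $\mathcal H$ are $(1,1)$ and $(2,1)$, each with $\delta=1$. Thus
$$a_3^{(1,1)}(t)=\frac{t-1}{12}+\frac{t+1}{60}=\frac{3t-2}{30},$$
in agreement with the closed form in [GP].

## 4. Proof of Theorem 2

Let $\lambda=(1^\ell)$ with $\ell$ even, and let $k=\ell+r$. The set $\mathcal H$ consists of the hooks $(i+1,1^{\ell-1})$ for $0\le i\le r$, and $(i,1^\ell)$ for $1\le i\le r$. In both families $m=\ell+i$.

We have $\delta((1^\ell))=1$ and $\delta((1^{\ell+1}))=0$. For fixed $a\ge2$, the number $\delta((a,1^b))$ counts the $(a-1)$-subsets of $\{2,\dots,a+b\}$ with odd minimum. Therefore
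$$\delta((a,1^b))=\sum_{\substack{3\le j\le a+b\\ j\text{ odd}}}\binom{a+b-j}{a-2}\sim\frac{b^{a-1}}{2\,(a-1)!}\qquad(b\to\infty).$$

We use (7) to find the coefficientwise limit, as $\ell\to\infty$, of
$$2\,r!\,(k+1)!\,\ell^{-r}\,\delta(\mu)\,P_\mu(\ell x).$$
Note that $y/\ell\to x$ and $\beta/\ell\to1$.

For $\mu=(i+1,1^{\ell-1})$ we have $s=1$ and $\gamma_1=i+1$. Also
$$\mathcal D_\gamma(y-\beta)^{\underline p}=p\,y\,(y-\beta)^{\underline{p-1}}+\gamma\,(y-\beta)^{\underline p}.$$
So the limit is $\binom ri\frac{d}{dx}\big[x^{i+1}(x-1)^{r-i}\big]$ for $i\ge1$, and twice this expression for $i=0$.

For $\mu=(i,1^\ell)$ we have $s=0$. The limit is $i\binom rix^i(x-1)^{r-i}$ for $i\ge2$, and $0$ for $i=1$.

Summing, the polynomials $2\,r!\,(k+1)!\,\ell^{-r}a_k^\lambda(\ell x)$ converge to
$$\begin{aligned}G(x)&=\frac d{dx}\Big[x(2x-1)^r+x(x-1)^r\Big]+rx(2x-1)^{r-1}-rx(x-1)^{r-1}\\&=(x-1)^r+(2x-1)^r+3rx(2x-1)^{r-1}.\end{aligned}$$
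This polynomial has degree $r$, and $G(1/2)\ne0$. The real Möbius substitution $z=(x-1)/(2x-1)$ gives
$$G(x)=(2x-1)^rH(z),\qquad H(z)=z^r-3rz+3r+1.$$

The minimum of $H$ on $[0,\infty)$ is $3r+1-3(r-1)3^{1/(r-1)}$. It is positive for $r\ge4$, because
$$\Big(1+\frac4{3(r-1)}\Big)^{r-1}\ge\Big(\frac{13}9\Big)^3=\frac{2197}{729}>3.$$
By Descartes' rule of signs, $H$ has no negative root if $r$ is even, and exactly one, which is simple, if $r$ is odd.

So $G$ has $2\lfloor r/2\rfloor$ non-real roots, counted with multiplicity. By continuity of roots, the same holds for $a_k^\lambda$ when $\ell$ is large. ∎

## 5. Proof of Theorem 3

At $t=-1$, only a term with $j=\ell$ can survive in (1), and such a term occurs only for $\mu=\lambda$. Hence
$$a_k^\lambda(-1)=\frac{(-1)^{k-\ell}\,\delta(\lambda)}{(k-\ell)!\,(\ell+\lambda_1)!}\prod_{b\in\lambda/\bar\lambda}(\ell+c(b)).$$
This is nonzero when $\lambda$ is not exceptional, which proves the second assertion.

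For the first assertion, group tuples of occurrences according to their union. This writes $N_{\sigma_1}\cdots N_{\sigma_d}$ as a linear combination of single pattern counts, with coefficients independent of $n$. So it suffices to treat one pattern $\sigma\in\mathfrak S_k$, which we now fix.

Let $G$ be a function on $\mathfrak S_n$, defined for all large $n$. Suppose that $\mathbb E[GN_\sigma]$ agrees for large $n$ with a rational function of $n$ that has no pole at $-1$. We write $\mathcal L(G)$ for the value of that rational function at $-1$. Then $\mathcal L$ is linear, and $\mathcal L(p(n)G)=p(-1)\mathcal L(G)$ for polynomials $p$. Also $\mathcal L(\chi^{\lambda[n]})=a_\sigma^\lambda(-1)$.

For $I=\{i_1<\dots<i_r\}\subseteq[n]$, define the gap vector $g(I)=(g_0,\dots,g_r)$ by $g_h=i_{h+1}-i_h-1$, where $i_0=0$ and $i_{r+1}=n+1$. For $\tau\in\mathfrak S_r$ and $J=\{j_1<\dots<j_r\}$, let $X^\tau_{I,J}(\pi)$ be the indicator that $\pi(i_h)=j_{\tau(h)}$ for all $h$.

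Then $N_\tau=\sum_{I,J}X^\tau_{I,J}$. We also put $O_\tau=\sum_IX^\tau_{I,I}$, which counts the $\pi$-invariant sets on which $\pi$ has pattern $\tau$. The next lemma says that $\mathcal L$ identifies these two statistics up to sign.

**Lemma 7.** Let $\tau\in\mathfrak S_r$ with $r\ge0$. The following values of $\mathcal L$ exist, and:

(i) $\mathcal L(O_\tau)=(-1)^r\mathcal L(N_\tau)$;

(ii) $\mathcal L\big(\sum_{I,J}q(g(I))\,q(g(J))\,X^\tau_{I,J}\big)=0$ for every polynomial $q$ with $q(-1,\dots,-1)=0$.

*Proof.* We first claim that there are polynomials $\Phi_s$, depending only on $\sigma$ and $\tau$, such that for $n\ge r+k$,
$$\mathbb E\big[X^\tau_{I,J}N_\sigma\big]=\sum_{s=0}^k\frac{\Phi_s(g(I),g(J))}{n^{\underline{r+s}}}.\tag{8}$$
We count by gaps, as in [GP, Appendix A]. Consider pairs $(C,\phi)$ in which $C$ is a $k$-subset of $[n]$ with $|C\setminus I|=s$, and $\phi:I\cup C\to[n]$ is an injection. We require that $\phi(i_h)=j_{\tau(h)}$ for all $h$, and that $\phi$ has pattern $\sigma$ on $C$. A uniform permutation extends $\phi$ with probability $1/n^{\underline{r+s}}$.

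Classify these pairs by the pattern of $\phi$ and the relative positions of $I$ and $C$ in $I\cup C$. There are finitely many possible classes, independently of $n$, $I$ and $J$. A class prescribes the number $p_h$ of new positions in the $h$-th gap of $I$, and the number $p'_h$ of new values in the $h$-th gap of $J$. It contains exactly
$$\prod_h\binom{g_h(I)}{p_h}\binom{g_h(J)}{p'_h}$$
pairs. This proves (8).

Next, for any polynomial $Q$ in $r+1$ variables, the sum $\sum_{|I|=r}Q(g(I))$ is a polynomial in $n$, and
$$\sum_{|I|=r}Q(g(I))\,\Big|_{n=-1}=(-1)^r\,Q(-1,\dots,-1).\tag{9}$$
It suffices to check this on the basis $Q=\prod_h\binom{g_h}{p_h}$. With $p=\sum p_h$, the sum is then $\binom n{r+p}$, and both sides of (9) equal $(-1)^{r+p}$.

The denominators in (8) do not vanish at $n=-1$. Let $\theta$ be the value of the right side of (8) when $n$ and all gap variables are set to $-1$. Applying (9) once gives $\mathcal L(O_\tau)=(-1)^r\theta$. Applying it separately to $I$ and $J$ gives $\mathcal L(N_\tau)=\theta$. In the same way, the value in (ii) is $q(-1,\dots,-1)^2\,\theta=0$. ∎

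**Rows.** Let $\lambda=(\ell)$ with $\ell\ge1$. The character $\chi^{\lambda[n]}$ is the number of invariant $\ell$-sets minus the number of invariant $(\ell-1)$-sets. Since $\sum_{\tau\in\mathfrak S_r}N_\tau=\binom nr$, Lemma 7(i) gives
$$a_\sigma^{(\ell)}(-1)=(-1)^\ell\,\mathcal L\left(\binom n\ell+\binom n{\ell-1}\right)=(-1)^\ell\,\mathcal L\left(\binom{n+1}\ell\right)=0.$$

**Odd columns.** Let $\lambda=(1^\ell)$ with $\ell$ odd. We work in the exterior algebra of $\mathbb R^n$, with its standard orthonormal basis $(\mathbf e_I)$. Put
$$\omega_r=\sum_{|I|=r}\mathbf e_I,\qquad Z_r(\pi)=\langle\pi\omega_r,\omega_r\rangle=\sum_{\tau\in\mathfrak S_r}\operatorname{sgn}(\tau)N_\tau(\pi).$$
The character of $\bigwedge^r\mathbb R^n$ is $\psi_r=\sum_{\tau\in\mathfrak S_r}\operatorname{sgn}(\tau)O_\tau$, and $\chi^{\lambda[n]}=\sum_{r=0}^\ell(-1)^{\ell-r}\psi_r$. By Lemma 7(i),
$$a_\sigma^{(1^\ell)}(-1)=(-1)^\ell\sum_{r=0}^\ell\mathcal L(Z_r).\tag{10}$$

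Let $\epsilon$ be left exterior multiplication by $\omega_1$, and let $\iota$ be its adjoint. Both commute with $\mathfrak S_n$, and $\iota\epsilon+\epsilon\iota=n$. For even $r$, a direct computation gives
$$\epsilon\,\omega_r=\omega_{r+1},\qquad\iota\,\omega_r=\sum_{|I|=r-1}q(g(I))\,\mathbf e_I,\qquad\text{where } q=g_0-g_1+\dots-g_{r-1}.$$
(For $r=0$ we have $\iota\omega_0=0$.) It follows that
$$nZ_r(\pi)=Z_{r+1}(\pi)+\langle\pi\iota\omega_r,\iota\omega_r\rangle.$$
Since $r$ is even, $q(-1,\dots,-1)=0$. So Lemma 7(ii), applied to each $\tau\in\mathfrak S_{r-1}$, shows that $\mathcal L$ kills the last term. Thus $\mathcal L(Z_r)+\mathcal L(Z_{r+1})=0$ for every even $r$. As $\ell$ is odd, the terms of (10) cancel in pairs. ∎

## 6. Proof of Theorem 4

The positivity argument is a tensor-product version of the factorization in [RSW]. When all $k_i=2$, we are dealing with powers of a shifted Kendall kernel, whose positive definiteness is known (see [MRWJR]). In that case the spaces $\ker R$ below are the annihilators of the Varchenko–Gelfand filtration [VG] of the braid arrangement.

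### Part (a)

Let $\mathcal U$ be the Euclidean space with an orthonormal basis consisting of the tuples $\mathbf u=(u_1,\dots,u_d)$ of words on $[n]$ with $|u_i|=k_i$. The group $\mathfrak S_n$ acts orthogonally by relabelling. Define an equivariant map
$$R:W\to\mathcal U,\qquad Rw=\sum_{u_1,\dots,u_d\,\preceq\, w}\mathbf u.$$
Let $v=R(12\cdots n)$. Let $v'$ be the sum of all tuples in which each $u_i$ has pattern $\sigma_i$. Then
$$\langle\pi v,v\rangle=\prod_iN_{k_i}(\pi),\qquad\langle\pi v,v'\rangle=\prod_iN_{\sigma_i}(\pi).$$

The operator $\Pi=\frac{f^\Lambda}{n!}\sum_\pi\chi^\Lambda(\pi)\pi$ is the orthogonal projection onto the $\Lambda$-isotypic component. Therefore
$$f^\Lambda A^\Lambda_{k_1,\dots,k_d}=\|\Pi v\|^2,\qquad f^\Lambda A^\Lambda_{\sigma_1,\dots,\sigma_d}=\langle\Pi v,\Pi v'\rangle.\tag{11}$$
The vector $v'$ is obtained from $v$ by a fixed permutation of the positions in each word. This operation is an isometry commuting with $\mathfrak S_n$, so $\|\Pi v'\|=\|\Pi v\|$. The Cauchy–Schwarz inequality now gives (a).

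### Part (b)

The vector $v$ generates $\operatorname{im}R$. So by (11), $A^\Lambda_{k_1,\dots,k_d}>0$ exactly when $V^\Lambda$ occurs in $W/\ker R$.

For a set partition $Y$ of $[n]$, define a linear map $\Delta_Y:W\to\bigotimes_{B\in Y}W(B)$ on words by $\Delta_Yw=\bigotimes_B\operatorname{res}_Bw$. We claim that
$$\ker R=\bigcap_{Y\text{ covered}}\ker\Delta_Y.\tag{12}$$

To prove $\supseteq$, fix $\mathbf u$. Form the hypergraph on $[n]$ whose edges are the letter sets of the $u_i$, and let $Y$ be its partition into connected components. Then $Y$ is covered, with $D_B$ indexing the edges inside $B$. Whether all $u_i\preceq w$ depends only on $\Delta_Yw$. So the $\mathbf u$-coordinate of $R$ factors through $\Delta_Y$.

To prove $\subseteq$, fix a covered $Y$ and an ordering $z_B$ of each block. Each $z_B$ with $|B|>1$ can be covered by consecutive factors $u_i'$, for $i\in D_B$, such that $|u_i'|\le k_i$ and each factor begins with the last letter of the preceding one. Take $u_i'$ empty for unused indices $i$. Then
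$$\Big[\Delta_Yw=\bigotimes_Bz_B\Big]=\prod_i[u_i'\preceq w].$$
Choose a $k_i$-subset of $[n]$ containing the letters of $u_i'$. Then $[u_i'\preceq w]$ is the sum of $[u_i\preceq w]$ over the orderings $u_i$ of that subset with $u_i'\preceq u_i$. So every coordinate of $\Delta_Y$ is a sum of coordinates of $R$. This proves (12).

Now view $W$ as the multilinear part of the free associative algebra on $[n]$. For a nonempty set $C$, let $\mathrm{Lie}(C)\subseteq W(C)$ be the span of the iterated commutators that use each letter of $C$ once. For a set partition $X$, let $L_X$ be the span of the symmetrized products of families $(p_C)_{C\in X}$ with $p_C\in\mathrm{Lie}(C)$. Here the symmetrized product is the average of the products in all orders.

The Poincaré–Birkhoff–Witt theorem (see [Re]) states that symmetrization identifies $\bigotimes_{C\in X}\mathrm{Lie}(C)$ with $L_X$, and that $W=\bigoplus_XL_X$. By definition, $\mathrm{Lie}_\rho$ is the sum of the $L_X$ over all $X$ with block sizes $\rho$.

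The map $\Delta_Y$ is the restriction of the algebra homomorphism that makes letters from different blocks of $Y$ commute. This homomorphism kills every iterated commutator that involves more than one block. So $\Delta_YL_X=0$ unless $X$ refines $Y$.

If $X$ refines $Y$, then $\Delta_Y$ sends the symmetrized product of $(p_C)_{C\in X}$ to the tensor product, over $B\in Y$, of the symmetrized products of $(p_C)_{C\subseteq B}$. By the Poincaré–Birkhoff–Witt theorem for each $W(B)$, the map $\Delta_Y$ is injective on the sum of these $L_X$. Hence
$$\ker\Delta_Y=\bigoplus_{X\text{ not refining }Y}L_X.$$
Together with (12), this gives
$$W/\ker R\cong\bigoplus_{\rho\text{ admissible}}\mathrm{Lie}_\rho,$$
which proves (b).

### Part (c)

Let $\rho_b=(2^b,1^{n-2b})$ for $0\le b\le\lfloor n/2\rfloor$. We first show that $\rho_b$ is admissible exactly when $b\le\sum_i\lfloor k_i/2\rfloor$.

Since $k_i-1\le2\lfloor k_i/2\rfloor$, a block $B$ of a covered partition contains at most $\sum_{i\in D_B}\lfloor k_i/2\rfloor$ disjoint pairs. This proves necessity. For sufficiency, divide the $b$ pairs into $d$ groups, with at most $\lfloor k_i/2\rfloor$ pairs in the $i$-th group. Merging each nonempty group into one block gives a covered partition.

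The Frobenius characteristic of $\mathrm{Lie}_{\rho_b}$ is $h_b[e_2]\,h_{n-2b}$. By Littlewood's identity [M], $h_b[e_2]$ is the sum of the $s_\nu$ over all $\nu\vdash2b$ whose columns all have even length. By Pieri's rule, $\mathrm{Lie}_{\rho_b}$ is therefore the sum of the $V^\Lambda$ for which $\Lambda$ has exactly $n-2b$ columns of odd length.

If $\sum_i\lfloor k_i/2\rfloor\ge\lfloor n/2\rfloor$, then every $\rho_b$ is admissible, so every coefficient is positive by (b).

Conversely, the sign representation occurs exactly once in $W$, and that copy lies in $\mathrm{Lie}_{\rho_{\lfloor n/2\rfloor}}$. If its coefficient is positive, then $\rho_{\lfloor n/2\rfloor}$ is admissible, which gives the inequality. ∎
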